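\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title{Spatial pointwise behavior of large stable Navier-Stokes flows
around an oscillating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier-Stokes flow outside a three-dimensional rigid body
which oscillates and rotates, for instance periodically, without drifting
away. Small flows are known to decay like $|x|^{-1}$. For large flows this is
a long-standing open problem, even in the steady case. We prove that the rate
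$|x|^{-1}$ is a consequence of linear stability. A bounded flow lying in some
$L^r$, $r<\infty$, of arbitrary size and without symmetry, decays at this
rate as soon as its linearized evolution is bounded in $L^q$ for one $q>3$.
Finitely many growing modes are allowed, and a localized form of the condition
is both necessary and sufficient. If the flow is periodic and the
linearization satisfies an estimate of Yamazaki's type as well, the leading
term at infinity is a Landau solution.
\end{abstract}

\section{Introduction}

Let a rigid body occupy the complement of an exterior domain $D\subset\R^3$
with smooth boundary, and let it move through a viscous incompressible fluid
with prescribed translational and angular velocities $\eta(t)$ and
$\omega(t)$. Seen from the body, the velocity $\U$ and the pressure $p$ obey
\begin{equation}
\begin{split}
&\partial_t\U+\U\cdot\nabla\U
=\Delta\U+(\eta+\omega\times x)\cdot\nabla\U-\omega\times\U-\nabla p,\\
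&\dv\U=0,\qquad \U|_{\partial D}=\eta+\omega\times x,\qquad
\lim_{|x|\to\infty}\U=0
\end{split}
\label{NS}
\end{equation}
in $D\times\R$. The orientation $Q(t)\in SO(3)$ and the displacement $h(t)$
of the body are given by $\dot Qx=Q(\omega\times x)$, $Q(0)=I$ and
$h(t)=\int_0^tQ\eta\,d\tau$. We are concerned with a body that does not drift
away:
\begin{equation}
\sup_{t\in\R}|h(t)|<\infty.
\label{no-drift}
\end{equation}
This is the condition of Hishida \cite[(1.2)]{Hi22} with $\zeta=0$. It holds
when $\eta=0$, and when $\omega=0$ and $\eta$ is periodic with mean zero. A
general periodic motion satisfies it precisely when the rigid displacement
over one period has a fixed point. There is then no wake, and the expected
decay rate $|x|^{-1}$ is critical for the scaling of the equations.

For small data this rate is well established. It goes back to Finn \cite{Fi}
for steady flows, whose solutions are called physically reasonable. For
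periodic flows it is due to Galdi and Sohr \cite{GSo} when the body is at
rest, and to Galdi \cite{G22} and Hishida \cite{Hi22} when it moves. The
leading term of a small flow is a Landau solution. This was proved by Korolev
and \v Sver\'ak \cite{KS} for steady flows, by Farwig and Hishida \cite{FH}
for a rotating body (see also \cite{FGK}), and by Kang, Miura and Tsai
\cite{KMT} for periodic flows around a body at rest. Aoyama \cite{Ao} has
recently treated forces of critical decay.

Solutions exist for data of any size, by Leray \cite{Le} in the steady case
and by Galdi and Silvestre \cite{GS} in the periodic case. The basic question
is whether they are physically reasonable. If the body drifts, the equations
are subcritical at infinity and the answer is affirmative for steady flows
\cite{Ba,GK}; see \cite{Ei} for periodic ones. Under \eqref{no-drift} the
question is open \cite[Chapters X and XI]{G-b}. The rates available for large
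data, such as those in \cite{We,KTW}, require axial symmetry and are much
slower than $|x|^{-1}$. Even if the rate $|x|^{-1}$ is assumed, the leading
term of a large flow is not known. This is related to a conjecture of
\v Sver\'ak \cite{Sv}, on which we refer to \cite{SZ} for recent progress.

The purpose of this paper is to answer both questions for linearly stable
flows, with no restriction on size or symmetry. Theorem \ref{main1} shows that
a flow decays like $|x|^{-1}$ if and only if disturbances located far from the
body undergo only bounded amplification. In particular, the decay holds
whenever the linearized evolution is bounded in $L^q$ for some $q>3$, apart
from finitely many modes. Stability theorems for exterior flows, such as
\cite{BM,KY,HS}, start from a basic flow which is $O(|x|^{-1})$ or lies in
weak $L^3$. Our result says that this decay is also necessary for stability in
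the sense just described. Theorem \ref{main2} identifies the leading term when
the linearization also satisfies the estimate introduced by Yamazaki \cite{Y},
on which \cite{Hi22} is based.

We do not settle the unconditional problem. A Leray solution with slower decay
may exist. What we prove is that it would be linearly unstable, and that no
finite set of modes could account for the instability. The exponents
$q\leq3$ are not covered.

The idea is that $|x||\U|$ is a local Reynolds number. If it is unbounded,
rescaled copies of the far field solve the Navier-Stokes system with vanishing
viscosity. Such sequences are in general not compact, and we use stability
twice. First, differentiating the Galilean transforms of a flow $u$ gives the
exact solutions $e-t\,e\cdot\nabla u$ of the linearized system. Their linear
growth is akin to the lift-up effect \cite{EP,La}. By localizing them we obtain
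a gradient estimate which is uniform in the viscosity, and hence a nonzero
Euler flow in the limit. Second, along almost every trajectory this Euler flow
is approximately affine. We show that an affine Euler flow with nonzero
vorticity cannot be stable in $L^q$, because either the deformation is
unbounded or the inertial waves disperse. The limit is therefore a potential
flow, and its decay forces it to vanish.

The second step uses the classical Kelvin waves on affine flows \cite{CC},
which underlie the short-wave instability theory \cite{FV,LH}. The closest
earlier result in spirit is that of Vasseur and Vishik \cite{VV}, who proved by
short waves that a smooth Euler flow which blows up is linearly unstable. There
is also an analogy with the classification of stable solutions of elliptic
equations, see for instance \cite{Fa}.

Section \ref{result} introduces the notions of stability and states the
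results. Theorem \ref{main1} is proved in section \ref{pr1} and Theorem
\ref{main2} in section \ref{pr2}.

\section{Results}
\label{result}

\noindent{\bf 2.1. Notation}
\medskip

We write $B_\rho(x)$ for balls, set $B_\rho=B_\rho(0)$, and assume
$\R^3\setminus D\subset B_1$. The norm of $L^q(G)$ is $\|\cdot\|_{q,G}$, and
$\|\cdot\|_q=\|\cdot\|_{q,\R^3}$. The Lorentz norms are denoted by
$\|\cdot\|_{L^{q,r}}$, and $q'=q/(q-1)$. The space $L^q_\sigma(G)$ is the
closure of the set $C^\infty_{0,\sigma}(G)$ of smooth solenoidal fields with
compact support. The Helmholtz projections on $D$ and on $\R^3$ are $P_D$ and
$P$.

By a \emph{solution with viscosity $\nu\geq0$} in $G\times\R$ we mean a
continuous solenoidal field $u$ such that
\begin{equation}
\iint\big\{u\cdot(\partial_t\varphi+\nu\Delta\varphi)
+(u\otimes u):\nabla\varphi\big\}\,dx\,dt=0
\label{weak}
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(G\times\R)$. We use Serrin's
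interior regularity \cite{Se} in the following form, which also results from
bootstrapping the equation \eqref{tilde} below: if $\nu=1$ and
$|u|\leq\Lambda$ in $B_2\times\R$, then
\begin{equation}
|\nabla^ku|\leq C(k,\Lambda)\quad\mbox{in }B_1\times\R,\qquad k=1,2,\dots.
\label{serrin}
\end{equation}

Throughout, $\eta,\omega\in W^{1,\infty}(\R)\cap C^1(\R)$, and
\eqref{no-drift} holds. We consider distributional solutions of \eqref{NS}
which are continuous in $D\times\R$ and satisfy
\begin{equation}
\U\in L^\infty(\R;\,L^r(D)\cap L^\infty(D))\quad\mbox{for some }r\in(1,\infty).
\label{class}
\end{equation}
The velocity $u$ in the inertial frame is defined by
\begin{equation}
u(Q(t)x+h(t),t)=Q(t)\,\U(x,t).
\label{frame}
\end{equation}
It is a solution with viscosity $1$ in $\{|x|>R_0\}\times\R$, where
$R_0=1+\sup|h|$.
\medskip

\noindent{\bf 2.2. Evolution operator and stability}
\medskip

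Let $3<q<\infty$. The linearization of \eqref{NS} at $\U$ is
\[
\partial_tv-\Delta v-(\eta+\omega\times x)\cdot\nabla v+\omega\times v
+\U\cdot\nabla v+v\cdot\nabla\U+\nabla\pi=0,
\]
with $\dv v=0$ and $v|_{\partial D}=0$. Without the terms containing $\U$, it
generates an evolution operator $T_0(t,s)$ on $L^q_\sigma(D)$, and
\[
\|T_0(t,s)P_D\dv F\|_{q,D}\leq C(t-s)^{-1/2}\|F\|_{q,D},
\]
see \cite{HR,Hi20} and \cite[Section 2.2]{Hi22}. Since $\U$ is bounded, the
Volterra equation
\begin{equation}
v(t)=T_0(t,s)f-\int_s^tT_0(t,\tau)P_D\dv(\U\otimes v+v\otimes\U)\,d\tau
\label{volterra}
\end{equation}
has a unique solution $v(t)=T(t,s)f$. This is the evolution operator of the
linearized system.

We say that $\U$ is \emph{$L^q$-stable up to finitely many modes} if there are
projections $\Pi(t)$ of finite rank on $L^q_\sigma(D)$, forming a relatively
compact set in the operator norm, such that
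\begin{equation}
\Pi(t)T(t,s)=T(t,s)\Pi(s),\qquad
\sup_{s\leq t}\|T(t,s)(I-\Pi(s))\|<\infty.
\label{stable}
\end{equation}
The case $\Pi=0$ is ordinary linear stability. For a steady flow one may take
a constant $\Pi$, and for a periodic flow a periodic and continuous one.

We next localize this notion. Given a velocity field $u$ and a viscosity
$\nu\geq0$, set
\[
L_uv=\partial_tv-\nu\Delta v+u\cdot\nabla v+v\cdot\nabla u,\qquad
L_u^*v=-\partial_tv-\nu\Delta v-(\nabla v+(\nabla v)^\top)u.
\]
A \emph{test field} in an open set $G$ is a solenoidal field $v$ on
$\R^3\times[t_1,t_2]$ which is supported in a fixed compact subset of $G$ and
belongs to $W^{1,1}(t_1,t_2;C^k)$ for every $k$. Consider the inequalities
\begin{align}
\|v(t_2)\|_q&\leq K\Big(\|v(t_1)\|_q+\int_{t_1}^{t_2}\|PL_uv\|_q\,dt\Big),
\label{S}\\
\|v(t_1)\|_{q'}&\leq K\Big(\|v(t_2)\|_{q'}
+\int_{t_1}^{t_2}\|PL_u^*v\|_{q'}\,dt\Big).
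\label{S*}
\end{align}
They express that the amplification factor of the linearized system, and of
its adjoint, is at most $K$. Both keep their form, with the same $K$, under
\begin{equation}
u\mapsto\lambda^{-1}u(x_0+\rho x,\,t_0+\rho t/\lambda),\qquad
\nu\mapsto\nu/(\lambda\rho).
\label{scaling}
\end{equation}
We say that $\U$ is \emph{$L^q$-stable at infinity} if there are $K\geq1$ and
$R_1\geq R_0$ with the following property. For every $R\geq R_1$, the field
\eqref{frame} satisfies \eqref{S} and \eqref{S*}, with $\nu=1$, for all test
fields in $\{|x|>R\}$ with $t_2-t_1\leq R^2$.
\medskip

\noindent{\bf 2.3. Main results}
\medskip

The first theorem needs no periodicity.

\begin{theorem}
Let $3<q<\infty$, assume \eqref{no-drift}, and let $\U$ be a solution to
\eqref{NS} of class \eqref{class}. Then $\U$ is $L^q$-stable at infinity if
and only if
\begin{equation}
\sup_{x\in D,\;t\in\R}|x||\U(x,t)|<\infty.
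\label{decay}
\end{equation}
In this case the supremum is bounded in terms of $q,r,K,R_1$ and the norm of
$\U$ in \eqref{class}. Both properties hold if $\U$ is $L^q$-stable up to
finitely many modes.
\label{main1}
\end{theorem}

\begin{remark}
(i) By \eqref{serrin} and scaling, \eqref{decay} implies
$\nabla^k\U=O(|x|^{-1-k})$ uniformly in $t$, for every $k$.

(ii) The proof never uses the boundary value of $\U$. One may therefore allow
other boundary data and a compactly supported force, or take $D=\R^3$.

(iii) For the periodic weak solutions of \cite{GS}, \eqref{class} is a
regularity assumption.
\end{remark}

Steady solutions with $\nabla\U\in L^2$ and $\U\in L^6$, which we call Leray
solutions, are bounded \cite[Chapters X and XI]{G-b}. In the whole space they
vanish if they lie in $L^{9/2}$ \cite[Theorem X.9.5]{G-b}. Theorem \ref{main1}
thus gives the following.

\begin{corollary}
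Let $\eta=0$ and let $\omega\in\R^3$ be any constant. Every Leray solution
which is $L^q$-stable up to finitely many modes, for some $q>3$, is
$O(|x|^{-1})$. If $D=\R^3$ and $\omega=0$, such a solution is zero.
\end{corollary}

For $b\in\R^3$ let $U_b$ be the Landau solution, which is homogeneous of
degree $-1$ and solves $-\Delta U+\dv(U\otimes U)+\nabla p=b\delta$, with
$U_0=0$. By \v Sver\'ak's theorem \cite{Sv}, every smooth steady solution in
$\R^3\setminus\{0\}$ which is homogeneous of degree $-1$ equals $U_b$ for
exactly one $b$.

\begin{theorem}
Let $\eta,\omega$ and $\U$ be $l$-periodic and satisfy the assumptions of
Theorem \ref{main1}. Suppose that $\U$ is $L^q$-stable at infinity, and that
\begin{equation}
\int_{-\infty}^t\|\nabla T(t,s)^*g\|_{L^{3,1}(D)}\,ds\leq C\|g\|_{L^{3/2,1}(D)}
\label{yamazaki}
\end{equation}
for all $t\in\R$ and $g\in C^\infty_{0,\sigma}(D)$. Then there is $b\in\R^3$
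with $Q(l)b=b$ such that
\begin{equation}
\sup_{t\in\R}\big|\U(x,t)-U_{Q(t)^\top b}(x)\big|=o(|x|^{-1})
\qquad(|x|\to\infty).
\label{landau}
\end{equation}
\label{main2}
\end{theorem}

\begin{remark}
(i) The vector $b$ is the time average of the momentum flux in the inertial
frame, see \eqref{flux}. If $b\neq0$, the rate in \eqref{decay} is exact.

(ii) With $T_0$ in place of $T$, \eqref{yamazaki} is the estimate used in
\cite{Hi22} to construct small periodic flows. It passes to $T$ by perturbation
when $\U$ is small in $L^\infty(\R;L^{3,\infty})$. In Theorem \ref{main2} the
constant $C$ and the size of $\U$ are arbitrary.
\end{remark}

\section{Proof of Theorem \ref{main1}}
\label{pr1}

\noindent{\bf 3.1. Localization of stability}
\medskip

We begin with the two easy implications.

\begin{lemma}
Each of \eqref{stable} and \eqref{decay} implies that $\U$ is $L^q$-stable at
infinity.
\label{local}
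\end{lemma}

\begin{proof}
Assume \eqref{stable}. The change of frame \eqref{frame} preserves Lebesgue
norms, commutes with $P$, and transforms the linearized operator into $L_u$.
We may therefore work in the frame of the body, where we write $L$ and $L^*$
for the operators. For a test field in $D$, Duhamel's formulas read
\begin{equation}
\begin{split}
v(t_2)&=T(t_2,t_1)v(t_1)+\int_{t_1}^{t_2}T(t_2,s)P_DLv(s)\,ds,\\
v(t_1)&=T(t_2,t_1)^*v(t_2)+\int_{t_1}^{t_2}T(s,t_1)^*P_DL^*v(s)\,ds.
\end{split}
\label{duhamel}
\end{equation}
They follow from the same formulas for $T_0$ and from \eqref{volterra}. Note
that $P_Dg=P_D(Pg|_D)$, because $g-Pg$ is a gradient. Apply $I-\Pi(t_2)$ to
the first formula and $I-\Pi(t_1)^*$ to the second. This gives \eqref{S} and
\eqref{S*} with $(I-\Pi(t_2))v(t_2)$ and $(I-\Pi(t_1)^*)v(t_1)$ on the left.

Unit vectors whose supports recede to infinity converge weakly to zero, and the
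$\Pi(t)$ form a relatively compact set of compact operators. Hence $\Pi(t)$ and
$\Pi(t)^*$ reduce by at least one half the norm of any solenoidal field
supported far enough away, uniformly in $t$. This proves \eqref{S} and
\eqref{S*}.

Now assume \eqref{decay}, so that $|u|\leq C/R$ on the support of $v$. Put
$\tau=t_2-t_1$, and let $I_1$ and $I_2$ denote the brackets on the right of
\eqref{S} and \eqref{S*}. Duhamel's formula for the heat semigroup on $\R^3$
gives
\begin{gather*}
\sup_t\|v\|_q\leq I_1+\frac{C\sqrt\tau}{R}\sup_t\|v\|_q,\\
\|v(t_1)\|_{q'}+\frac1{\sqrt\tau}\int_{t_1}^{t_2}\|\nabla v\|_{q'}\,dt
\leq CI_2+\frac CR\int_{t_1}^{t_2}\|\nabla v\|_{q'}\,dt.
\end{gather*}
For $\tau\leq cR^2$ the last terms are absorbed. A bounded number of such steps
covers $\tau\leq R^2$.
\end{proof}

\noindent{\bf 3.2. A gradient estimate uniform in the viscosity}
\medskip

Parabolic regularity bounds the gradient of a bounded solution by $C/\nu$.
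Stability removes the factor $1/\nu$.

\begin{proposition}
Let $u$ be a solution with viscosity $\nu\in(0,1]$ in $B_8\times\R$, with
$|u|\leq1$. Suppose that \eqref{S} holds for all test fields in $B_8$ with
$t_2-t_1\leq1$. Then
\[
\sup_{t\in\R}\|\nabla u(t)\|_{q,B_1}\leq C(q,K).
\]
\label{gradient}
\end{proposition}

\begin{proof}
The number $N=\sup_t\|\nabla u(t)\|_{q,B_4}$ is finite by \eqref{serrin}. We
first show that
\begin{equation}
\sup_t\|\nabla u(t)\|_{q,B_1}\leq C\tau^{-1}+C\tau^{1-1/q}N
\qquad(0<\tau\leq1).
\label{step}
\end{equation}
All constants below depend only on $q$ and $K$.

Let $\Gamma$ be the product of $(4\pi|x|)^{-1}$ and a radial cut-off function
which is supported in $B_1$ and equals one near the origin. Then
$-\Delta\Gamma=\delta-\vartheta$ with $\vartheta\in C_0^\infty(B_1)$. Set
\[
\tilde u=u-\vartheta*u,\qquad \tilde p=\Gamma*\dv(u\cdot\nabla u).
\]
Applying $\Gamma*\rot\rot$ to the equation, we find in $B_3\times\R$
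\begin{equation}
f:=(\partial_t-\nu\Delta)\tilde u
=-u\cdot\nabla u-\nabla\tilde p+\vartheta*\dv(u\otimes u).
\label{tilde}
\end{equation}
The functions $\vartheta*u$ and $\vartheta*\dv(u\otimes u)$ are bounded
together with all their spatial derivatives. The Calder\'on-Zygmund inequality
gives
\begin{equation}
\|\nabla\tilde p(t)\|_{q,B_3}+\|f(t)\|_{q,B_3}\leq C(1+N).
\label{CZ}
\end{equation}
Multiply $\tilde u$ by a cut-off function in space and time, and use maximal
$L^q$-regularity for $\partial_t-\nu\Delta$ on $\R^3\times\R$. Its constant is
independent of $\nu$, as one sees by rescaling time. We obtain
\begin{equation}
\nu\|\nabla^2\tilde u\|_{L^q(B_2\times(t-1,t))}\leq C(1+N)\qquad(t\in\R).
\label{maxreg}
\end{equation}

Fix $j\in\{1,2,3\}$ and $E\in C^\infty_{0,\sigma}(B_2)$ with $E=e_j$ in $B_1$.
Define
\[
w=\rot(\tilde u\times E)=E\cdot\nabla\tilde u-\tilde u\cdot\nabla E.
\]
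By \eqref{serrin} and \eqref{tilde}, $w$ is a test field in $B_2$. Since
$L_uE=-\nu\Delta E+u\cdot\nabla E+E\cdot\nabla u$, we have
\begin{equation}
|L_uE-w|\leq C.
\label{LE}
\end{equation}
To compute $L_uw$, write $\approx$ for equality up to terms which are supported
in $B_2$ and bounded by
$C(1+|\nabla u|+|f|+|\nabla\tilde p|+\nu|\nabla^2\tilde u|)$. Then
\begin{align*}
(\partial_t-\nu\Delta)w&\approx E\cdot\nabla f
\approx-(E\cdot\nabla u)\cdot\nabla u-\sum_{i,k}E_iu_k\partial_i\partial_ku
-\nabla(E\cdot\nabla\tilde p),\\
u\cdot\nabla w&\approx\sum_{i,k}E_iu_k\partial_i\partial_ku,\\
w\cdot\nabla u&\approx(E\cdot\nabla u)\cdot\nabla u.
\end{align*}
Adding these, we get $L_uw+\nabla(E\cdot\nabla\tilde p)\approx0$. By
\eqref{CZ}, \eqref{maxreg} and H\"older's inequality in time,
\begin{equation}
\int_{t-\tau}^t\|PL_uw\|_q\,ds\leq C\tau^{1-1/q}(1+N).
\label{Lw}
\end{equation}

Now apply \eqref{S} on $[t-\tau,t]$ to the localized Galilean mode
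\[
v(s)=E-(s-t+\tau)w(s),\qquad L_uv=(L_uE-w)-(s-t+\tau)L_uw.
\]
From \eqref{LE} and \eqref{Lw} we obtain
$\tau\|w(t)\|_q\leq C+C\tau^{2-1/q}(1+N)$. Since
$w=\partial_ju-\partial_j(\vartheta*u)$ in $B_1$, this proves \eqref{step}.

It remains to absorb $N$, which we do by the covering argument of \cite{Si}.
Call $(y,\rho)$ admissible if $B_{8\rho}(y)\subset B_8$ and $\rho\geq\nu/2$.
Put
\[
n(y,\rho)=\rho^{1-3/q}\sup_t\|\nabla u(t)\|_{q,B_\rho(y)},
\]
and let $n_*$ be the supremum of $n$ over admissible pairs. By \eqref{serrin}
at the scale $\nu$, we have $|\nabla u|\leq C/\nu$ in $B_\rho(y)$. Hence
$n_*<\infty$, and $n(y,\rho)\leq C$ if $\rho\leq\nu$.

If $\rho>\nu$, apply \eqref{step} to $u(y+\rho x,\rho t)$, which has viscosity
$\nu/\rho\leq1$. The ball $B_{4\rho}(y)$ is covered by a fixed number of balls
$B_{\rho/2}(y')$ with $y'\in B_{4\rho}(y)$, and these are admissible. In both
cases,
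\[
n(y,\rho)\leq C\tau^{-1}+C\tau^{1-1/q}n_*.
\]
For small $\tau$ this gives $n_*\leq C$. As $(0,1)$ is admissible, the proof is
complete.
\end{proof}

\noindent{\bf 3.3. Rigidity of inviscid flows}
\medskip

We now turn to the adjoint inequality. It contains no derivative of $u$, and so
it survives passage to the limit. Recall that $q'<2$.

\begin{lemma}
Let $\M\in L^2_{\rm loc}(\R;\R^{3\times3})$ be trace free, and let
$U=\M(t)x$ satisfy \eqref{weak} with $\nu=0$. If \eqref{S*} with $\nu=0$ holds
for all test fields in $\R^3$ and all $t_1<t_2$, then $\rot U=0$.
\label{affine}
\end{lemma}

\begin{proof}
Let $\dot A=\M A$ and $A(0)=I$, so that $\det A=1$. The vorticity
$\Omega(t)=\rot U$ satisfies $\dot\Omega=\M\Omega$, that is,
$\Omega(t)=A(t)\Omega_0$. Suppose that $\Omega_0\neq0$. After a rotation,
$\Omega_0=\kappa e_3$ with $\kappa>0$. We consider only $t\leq0$.

\emph{Step 1: Kelvin waves.} Let $v(A(t)a,t)=A(t)\psi(a,t)$ with
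$\dv\psi=0$, and put $g=A^\top A$. Modulo gradients,
\[
-L_U^*v=\partial_tv+U\cdot\nabla v-\M^\top v=A\partial_t\psi+\Omega\times A\psi.
\]
Since $A^\top(A\Omega_0\times A\psi)=\Omega_0\times\psi$, this is a gradient in
$x$ if and only if $g\partial_t\psi+\Omega_0\times\psi$ is a gradient in $a$.

For $n\in S^2$, let $g_n$ be the compression of $g$ to the plane $n^\perp$. Let
$Z(t,n):n^\perp\to n^\perp$ be the fundamental solution, with $Z(0,n)=I$, of
\begin{equation}
g_n(t)\dot z+\kappa n_3\,n\times z=0.
\label{kelvin}
\end{equation}
It is smooth and even in $n$. Let $\psi_0$ be real and solenoidal with
$\hat\psi_0\in C_0^\infty(\R^3\setminus\{0\})$, and define
\[
\hat\psi(\xi,t)=Z(t,\xi/|\xi|)\hat\psi_0(\xi).
\]
Then $PL_U^*v=0$. The field $v$ has a vector potential in the Schwartz class.
Cutting off this potential, we see that \eqref{S*} applies to $v$, and so
\begin{equation}
\|A(t)\psi(t)\|_{q'}\leq K\|\psi_0\|_{q'}.
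\label{mult}
\end{equation}
Take $\psi_0=P[\chi(a)\cos(\lambda n\cdot a)z]$, where $z\perp n$ and $\chi$ is
real with $\hat\chi\in C_0^\infty$, and let $\lambda\to\infty$. This yields
\[
|A(t)Z(t,n)z|\leq K|z|\qquad(z\perp n).
\]
If $n_3=0$ then $Z=I$, and every vector is orthogonal to some such $n$. Hence
$|A|\leq K$, and $\det A=1$ gives $|A^{-1}|\leq K^2$. Consequently
$|Z|\leq K^3$.

In an oriented orthonormal frame of $n^\perp$, \eqref{kelvin} reads
\begin{equation}
\dot z=JHz,\qquad H=-\kappa n_3\frac{g_n}{\det g_n},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\label{ham}
\end{equation}
Thus $\det Z=1$, and also $|Z^{-1}|\leq K^3$.

\emph{Step 2: compactness.} Write
$n=(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)$. The vector
$e(n)=\partial_\theta n$ is the normalized projection of $e_3$ onto $n^\perp$,
and it is even in $n$. Put $z(t,n)=Z(t,n)e(n)$ and choose
\[
\hat\psi_0(\xi)=\chi_1(|\xi|)\chi_2(n_3)e(n),\qquad n=\xi/|\xi|.
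\]
Here $0\neq\chi_1\in C_0^\infty(0,\infty)$, and $\chi_2\in C_0^\infty(-1,1)$ is
even and equals one on $[-1/2,1/2]$. The function $z$ is bounded and
independent of $|\xi|$. Integrating first in the radial variable, we get
\[
|\psi(a,t)|\leq C\int_{S^2}(1+|a\cdot n|)^{-2}\,dn\leq C|a|^{-1}.
\]
By \eqref{mult}, $\|\psi(t)\|_{q'}\leq C$. Therefore
\[
\int_{|a|>L}|\psi(a,t)|^2\,da\leq CL^{q'-2},
\]
which tends to zero as $L\to\infty$, uniformly in $t$. The Fourier transforms
are bounded and have a common compact support. By the Kolmogorov-Riesz theorem,
$\{\psi(t)\}$ is relatively compact in $L^2(\R^3)$. It follows that
\begin{equation}
\{z(t,\cdot);\ t\leq0\}\ \mbox{ is relatively compact in }
L^2(\{n\in S^2;\ |n_3|<1/2\}).
\label{compact}
\end{equation}

\emph{Step 3: oscillation.} Use the frame $(e(n),n\times e(n))$ in
\eqref{ham}, so that $z(0)=(1,0)$. The matrix $g$ is bounded and uniformly
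positive, and $n_3=\sin\theta$. Hence there are $\theta_0\in(0,1/2)$ and
$c,C>0$, independent of $t$, such that
\[
cI\leq-\partial_\theta H\leq CI\qquad(|\theta|\leq\theta_0).
\]
Since $H$ is symmetric, differentiation of \eqref{ham} gives
\[
\frac d{dt}(Jz\cdot\partial_\theta z)=z\cdot(\partial_\theta H)z.
\]
Recall that $K^{-3}\leq|z|\leq K^3$. The polar angle $\beta$ of $z$ therefore
satisfies
\[
c_1|t|\leq\partial_\theta\beta=\frac{Jz\cdot\partial_\theta z}{|z|^2}
\leq C_1|t|\qquad(|\theta|\leq\theta_0)
\]
with some $c_1,C_1>0$. Put $\delta=1/(C_1|t|)$. For large $|t|$ and
$|\theta|\leq\theta_0/2$, replacing $\theta$ by $\theta+\delta$ changes $\beta$
by an amount between $c_1/C_1$ and $1$. Thus
$|z(t,\theta+\delta,\phi)-z(t,\theta,\phi)|$ is bounded below by a positive
constant, while $\delta\to0$ as $t\to-\infty$. This contradicts
\eqref{compact}.
\end{proof}

For $0<\alpha\leq1$ set $m(\rho)=\max\{\rho^{-1},\rho^{-\alpha}\}$. We shall
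use the following fact about a field $W$ on $\R^3\setminus\{0\}$:
\begin{equation}
\dv W=0,\quad\rot W=0,\quad|W(x)|\leq Cm(|x|)
\quad\Longrightarrow\quad W=0.
\label{harmonic}
\end{equation}
Indeed, the components of $W$ are harmonic, so the bound gives $W=c/|x|$ with
$c\in\R^3$, and $\dv W=0$ forces $c=0$.

\begin{proposition}
Let $U$ be a solution with viscosity $0$ in $(\R^3\setminus\{0\})\times\R$ such
that
\begin{equation}
|U(x,t)|\leq Cm(|x|),\qquad
\|\nabla U(t)\|_{q,\{\rho<|x|<2\rho\}}\leq C\rho^{3/q-1}m(\rho)
\label{bounds}
\end{equation}
for all $\rho>0$ and $t\in\R$. If \eqref{S*} with $\nu=0$ holds for all test
fields in $\R^3\setminus\{0\}$ and all $t_1<t_2$, then $U=0$.
\label{rigid}
\end{proposition}

\begin{proof}
By \eqref{bounds}, $U$ belongs to $L^\infty(\R;W^{1,1}_{\rm loc}(\R^3))$ and to
$L^\infty(\R;L^1+L^\infty)$, and it is solenoidal across the origin. For such a
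field, the theorem of DiPerna and Lions \cite{DL} provides measure preserving
maps $X(t,\cdot)$ of $\R^3$ such that $X(\cdot,a)$ solves $\dot X=U(X,t)$,
$X(0)=a$, for almost every $a$. Moreover,
\[
\int_{\R^3}\int_{-\tau}^\tau1_{\{|X|<1\}}\frac{|U(X,t)|}{|X|}\,dt\,da
\leq C\tau\int_{B_1}\frac{dx}{|x|^2}<\infty.
\]
So $\log|X|$ stays finite on bounded time intervals for almost every $a$, and
almost every trajectory avoids the origin.

Since $\nabla U$ is locally square integrable away from the origin,
\[
\int_{-\tau}^\tau\int_{\mathcal C}\int_{B_L}
\Big|\frac{U(x+\lambda y,t)-U(x,t)}\lambda-\nabla U(x,t)y\Big|^2dy\,dx\,dt\to0
\qquad(\lambda\to0)
\]
for all $\tau,L>0$ and all compact $\mathcal C\subset\R^3\setminus\{0\}$.
Substitute $x=X(t,a)$ and pass to a diagonal sequence $\lambda\to0$. We find
that, for almost every $a$, the matrix $\M(t)=\nabla U(X(t,a),t)$ lies in
$L^2_{\rm loc}(\R)$ and
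\begin{equation}
U_\lambda(y,t):=\frac{U(X(t)+\lambda y,t)-\dot X(t)}\lambda\to\M(t)y
\quad\mbox{in }L^2_{\rm loc}(\R^3\times\R).
\label{tangent}
\end{equation}

Fix such an $a$. Let $v(y,t)$ be a test field in $\R^3$. For small $\lambda$,
the field $v((x-X(t))/\lambda,t)$ is a test field in $\R^3\setminus\{0\}$, and
$L_U^*$ applied to it equals
\[
L^*_{U_\lambda}v-\lambda^{-1}\nabla_y(\dot X\cdot v).
\]
The last term is annihilated by $P$, so $U_\lambda$ satisfies \eqref{S*} for
$v$ with the same $K$. The same substitution in \eqref{weak} shows that
$U_\lambda$ satisfies \eqref{weak} with $\nu=0$; here we use that a compactly
supported solenoidal field has mean zero. Both properties pass to the limit
\eqref{tangent}.

By Lemma \ref{affine}, $\rot U(X(t,a),t)=0$ for almost every $(t,a)$. The maps
$X(t,\cdot)$ preserve measure, so $\rot U=0$. The conclusion follows from
\eqref{harmonic} and the continuity of $U$.
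\end{proof}

\noindent{\bf 3.4. Rescaling at infinity}
\medskip

The following compactness lemma will be used again in section \ref{pr2}.

\begin{lemma}
Let $u_n$ be solutions with viscosities $\nu_n\in(0,1]$ in
$\{|x|>\delta_n\}\times\R$, where $\delta_n\to0$. Suppose that they satisfy
\eqref{bounds} for $|x|,\rho>\delta_n$, with a common constant. Then a
subsequence converges locally uniformly in $(\R^3\setminus\{0\})\times\R$.
\label{ascoli}
\end{lemma}

\begin{proof}
Since $q>3$, Morrey's inequality gives local equicontinuity in $x$, uniformly
in $t$. Suppose that $t_n-s_n\to0$. Along a subsequence, $u_n(t_n)-u_n(s_n)$
converges locally uniformly to a solenoidal field $W$ with
$|W|\leq Cm(|x|)$. By \eqref{weak},
\[
\Big|\int(u_n(t_n)-u_n(s_n))\cdot\varphi\,dx\Big|\leq C_\varphi|t_n-s_n|
\qquad\big(\varphi\in C^\infty_{0,\sigma}(\R^3\setminus\{0\})\big).
\]
Hence $\rot W=0$, and $W=0$ by \eqref{harmonic}. The same applies to every
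subsequence. This gives equicontinuity in $t$, and the Arzel\`a-Ascoli theorem
applies.
\end{proof}

\noindent{\it Proof of Theorem \ref{main1}}.
In view of Lemma \ref{local}, it remains to deduce \eqref{decay}, with a
uniform bound, from stability at infinity. It suffices to treat $u$. Set
\[
\mu(R)=\sup_{|x|>R,\;t\in\R}|u(x,t)|.
\]
Let $R\geq2R_1$ and $|x_0|\geq R$. Apply \eqref{scaling} with $\rho=R/16$ and
$\lambda=\mu(R/2)+1/\rho$. The rescaled viscosity is at most one, and the unit
of time is $\rho/\lambda\leq(R/2)^2$. Proposition \ref{gradient} therefore
gives
\begin{equation}
\sup_t\|\nabla u(t)\|_{q,B_{R/16}(x_0)}
\leq CR^{3/q-1}\big(\mu(R/2)+R^{-1}\big).
\label{grad-far}
\end{equation}

We first derive some algebraic decay. Morrey's inequality on
$B_{\varepsilon R}(x_0)$, where $0<\varepsilon<1/16$, and \eqref{class} imply
\[
|u(x_0,t)|\leq C(\varepsilon R)^{-3/r}
+C\varepsilon^{1-3/q}\big(\mu(R/2)+R^{-1}\big).
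\]
For small $\varepsilon$ this yields
$\mu(R)\leq\frac14\mu(R/2)+CR^{-\sigma}$ with $\sigma=\min\{1,3/r\}$. By
iteration,
\begin{equation}
\mu(R)\leq CR^{-\sigma}.
\label{slow}
\end{equation}
Put $\alpha=\sigma/2$.

Suppose that the assertion fails. Then there are solutions $u^{(n)}$, possibly
all the same, which satisfy the assumptions with common constants, and radii
$\ell_n$, such that
\[
\sup_{|x|\leq\ell_n,\;t\in\R}|x||u^{(n)}(x,t)|>n.
\]
Introduce the weight $w_n(\rho)=\min\{\rho,\ell_n^{1-\alpha}\rho^\alpha\}$. By
\eqref{slow},
\[
n<\Lambda_n:=\sup_{x,t}w_n(|x|)|u^{(n)}(x,t)|<\infty.
\]
Choose $(x_n,t_n)$ such that $\rho_n=|x_n|$ and
$\lambda_n=|u^{(n)}(x_n,t_n)|$ satisfy $w_n(\rho_n)\lambda_n\geq\Lambda_n/2$.
Then $\rho_n\lambda_n\geq n/2$. As the $\lambda_n$ are bounded,
$\rho_n\to\infty$. The functions
\[
u_n(x,t)=\lambda_n^{-1}u^{(n)}(\rho_nx,\,t_n+\rho_nt/\lambda_n)
\]
are solutions with viscosities $\nu_n=1/(\rho_n\lambda_n)\to0$. Since
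$w_n(\rho\rho_n)\geq w_n(\rho_n)\min\{\rho,\rho^\alpha\}$, we have
\[
|u_n(x,t)|\leq2m(|x|),\qquad|u_n(x_n/\rho_n,0)|=1.
\]
Together with \eqref{grad-far}, this shows that $u_n$ satisfies \eqref{bounds}
for $|x|,\rho>2R_1/\rho_n$, with a constant independent of $n$. By Lemma
\ref{ascoli}, a subsequence converges locally uniformly to a solution $U$ with
viscosity $0$. It satisfies \eqref{bounds}, and $|U(y,0)|=1$ at some point $y$
of the unit sphere.

Finally, let $v$ be a test field in $\{|x|>\delta\}$ on an interval of length
$\tau$. In the original variables it is supported in $\{|x|>\delta\rho_n\}$,
and its interval has length $\tau\nu_n\rho_n^2$. For large $n$ this is at most
$(\delta\rho_n)^2$, and $\delta\rho_n\geq R_1$. Hence \eqref{S*} holds for
$u_n$ and $v$. Letting $n\to\infty$, we obtain \eqref{S*} for $U$ with
$\nu=0$. Proposition \ref{rigid} now gives $U=0$, a contradiction.
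\hfill$\Box$

\section{Proof of Theorem \ref{main2}}
\label{pr2}

\noindent{\bf 4.1. Limits at infinity}
\medskip

Put $\mathcal R=Q(l)$. Periodicity gives $Q(t+l)=\mathcal RQ(t)$ and
$h(t+l)=\mathcal Rh(t)+h(l)$. By \eqref{no-drift}, the isometry
$x\mapsto\mathcal Rx+h(l)$ has a bounded orbit, and hence a fixed point. Move
the origin of the inertial frame to this point. Then
\begin{equation}
u(\mathcal Rx,t+l)=\mathcal Ru(x,t).
\label{twisted}
\end{equation}

By Theorem \ref{main1} and \eqref{serrin},
$|\nabla^ku|\leq C_k|x|^{-1-k}$ for large $|x|$. Let $\rho_n\to\infty$ and
\[
u_n(x,t)=\rho_nu(\rho_nx,\rho_n^2t).
\]
By Lemma \ref{ascoli} with $\alpha=1$, a subsequence converges locally
uniformly. Let $U$ denote the limit at $t=0$. Since
$u_n(\mathcal Rx,t+l/\rho_n^2)=\mathcal Ru_n(x,t)$, we have
$U(\mathcal Rx)=\mathcal RU(x)$. Consequently, on each annulus centered at the
origin, $\sup_x|u_n(x,t)-U(x)|$ is a periodic function of $t$ with period
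$l/\rho_n^2\to0$. It follows that
\begin{equation}
u_n(\cdot,t)\to U\quad\mbox{locally uniformly in }\R^3\setminus\{0\},
\mbox{ uniformly in }t\in\R.
\label{conv}
\end{equation}
Thus $U$ is a steady solution with viscosity $1$ in $\R^3\setminus\{0\}$. With
a suitably normalized pressure $p$,
\[
|\nabla^kU|\leq C_k|x|^{-1-k},\qquad|\nabla^kp|\leq C_k|x|^{-2-k}.
\]

We also record a consequence of \eqref{yamazaki}. Let $v$ be a test field in
$\R^3\setminus\{0\}$ with $v(t_1)=0$, and let $PL_{u_n}v=P\dv F$, where $F$ is
smooth in $x$ and supported in a fixed compact subset of
$\R^3\setminus\{0\}$. For large $n$,
\begin{equation}
\|v(t_2)\|_{L^{3,\infty}}\leq C\sup_t\|F(t)\|_{L^{3/2,\infty}},
\label{forced}
\end{equation}
with $C$ independent of $n,v$ and $F$. To see this, return to the original
scale and to the frame of the body, which does not change the two norms. The
first formula in \eqref{duhamel} gives
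\[
\langle v(t_2),g\rangle
=-\int_{t_1}^{t_2}\langle F(s),\nabla T(t_2,s)^*g\rangle\,ds
\qquad(g\in C^\infty_{0,\sigma}(D)).
\]
Now use \eqref{yamazaki}, the duality
$L^{3/2,1}_\sigma(D)^*=L^{3,\infty}_\sigma(D)$, and the density of
$C^\infty_{0,\sigma}(D)$ in $L^{3/2,1}_\sigma(D)$ \cite[Section 5]{BM}.
\medskip

\noindent{\bf 4.2. Identification of the limit}
\medskip

\begin{lemma}
The limit $U$ is homogeneous of degree $-1$.
\label{homog}
\end{lemma}

\begin{proof}
We show that $V=U+x\cdot\nabla U$ vanishes. The tensor
$\Sigma=-\nabla U+U\otimes U+pI$ is divergence free, so its flux through the
sphere $\{|x|=\rho\}$ is independent of $\rho$. Differentiate
$\lambda^2\Sigma(\lambda x)$ at $\lambda=1$. We find that
\[
S=-\nabla V+U\otimes V+V\otimes U+p_1I,\qquad p_1=2p+x\cdot\nabla p,
\]
is divergence free and has zero flux through every such sphere. Moreover,
$V=\rot\Psi$ with
\[
\Psi(x)=\int_0^1sV(sx)\times x\,ds,\qquad|\nabla^k\Psi|\leq C_k|x|^{-k}.
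\]

Let $\chi\in C_0^\infty(\R)$ equal one on $[-1,1]$. For $N\geq1$ put
\[
\chi_N(x)=\chi(N^{-1}\log|x|),\qquad v_N=\rot(\chi_N\Psi).
\]
Since $|\nabla^k\chi_N|\leq C_kN^{-1}|x|^{-k}$ for $k\geq1$, we have
\[
-\nabla v_N+U\otimes v_N+v_N\otimes U+\chi_Np_1I=\chi_NS+S_N,\qquad
|S_N|\leq CN^{-1}|x|^{-2}.
\]
The field $\dv(\chi_NS)=S\nabla\chi_N$ is bounded by $CN^{-1}|x|^{-3}$ and has
mean zero on each sphere centered at the origin. On each such sphere, solve the
Poisson equation for each of its components and take the tangential gradient.
This represents the field as the divergence of a tensor bounded by
$CN^{-1}|x|^{-2}$; compare \cite[Lemma 3.3]{Ao}. Altogether,
\[
PL_Uv_N=P\dv F_N,\qquad F_N\in C_0^\infty(\R^3\setminus\{0\}),\qquad
\|F_N\|_{L^{3/2,\infty}}\leq CN^{-1}.
\]

Being a rotation, $v_N$ can be written as $\dv W_N$ with
$W_N\in C_0^\infty(\R^3\setminus\{0\})$. Apply \eqref{forced} on $[0,\tau]$ to
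$v=(t/\tau)v_N$, for which
\[
F=\frac t\tau\big\{F_N+(u_n-U)\otimes v_N+v_N\otimes(u_n-U)\big\}
+\frac1\tau W_N.
\]
Letting $n\to\infty$ and then $\tau\to\infty$, we get
$\|v_N\|_{L^{3,\infty}}\leq C/N$. But $v_N=V$ for $e^{-N}<|x|<e^N$. Hence
$V=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}}.
By Lemma \ref{homog} and \v Sver\'ak's theorem, $U=U_b$ for some $b$. The
invariance of $U$ under $\mathcal R$ gives $\mathcal Rb=b$. We show that $b$
does not depend on the sequence $\rho_n$.

Let $e\in\R^3$ and let $\varphi\in C^\infty_{0,\sigma}(\R^3)$ equal $e$ in
$B_1$. For large $\rho$ set $\varphi_\rho=\varphi(\cdot/\rho)$ and
\begin{equation}
J_\rho(t)=-\int\big\{u\cdot\Delta\varphi_\rho
+(u\otimes u):\nabla\varphi_\rho\big\}\,dx.
\label{flux}
\end{equation}
By \eqref{conv} and the equation for $U_b$, we have $J_{\rho_n}(t)\to b\cdot e$
uniformly in $t$. On the other hand, $\varphi_\rho-\varphi_{\rho'}$ is
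compactly supported in the fluid. By \eqref{weak},
\[
J_\rho(t)-J_{\rho'}(t)
=-\frac d{dt}\int u\cdot(\varphi_\rho-\varphi_{\rho'})\,dx,
\]
and the long time average of the right-hand side is zero. Hence any two
sequences lead to the same $b$.

Every sequence $\rho_n\to\infty$ therefore has a subsequence along which
\eqref{conv} holds with this $U_b$. It follows that
\[
\sup_{t\in\R}|u(x,t)-U_b(x)|=o(|x|^{-1}).
\]
A bounded translation changes $U_b$ by $O(|x|^{-2})$, and
$Q^\top U_b(Qx)=U_{Q^\top b}(x)$ for $Q\in SO(3)$. Returning to the frame of
the body by \eqref{frame}, we arrive at \eqref{landau}.
\hfill$\Box$

\end{document}
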